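\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\mn{{\mathbb{N}}}
\def\mz{{\mathbb{Z}}}
\def\mq{{\mathbb{Q}}}
\def\mr{{\mathbb{R}}}
\def\mb{{\mathbb{B}}}
\def\bx{{\pmb x}}
\def\diag{{\Delta}}
\def\fp{{\mathfrak{p}}}
\def\fq{{\mathfrak{q}}}
\def\fa{{\mathfrak{a}}}
\def\fm{{\mathfrak{m}}}
\def\fn{{\mathfrak{n}}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mdim}{mdim}

\begin{document}

\title{On the dimension of polynomial semirings without idempotency}
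\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jo\'o and Mincheva proved that adjoining a variable to an additively idempotent semiring raises its Krull dimension, defined by chains of prime congruences, by exactly one. We remove the idempotency assumption. For every commutative semiring $R$ of finite dimension $d$ we show that $d+n \leq \dim R[x_1,\dots,x_n] \leq (n+1)d+n$. For a class that contains all idempotent semirings, all Noetherian rings and all finitely generated semirings, we compute the dimension exactly. It equals $\max\{d+n,\, e+2n\}$, where $e$ is the greatest length of a chain of primes that passes from a non-idempotent quotient of $R$ to an idempotent one. In particular $\dim \mn[x_1,\dots,x_n] = 2n+1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Krull dimension of commutative semirings, measured by chains of prime congruences. These congruences were introduced in \cite{JM14} for all commutative semirings, and on a ring they correspond to the prime ideals. The resulting dimension is well understood at two extremes. For a ring $R$ of finite dimension $d$ one has $d+1 \leq \dim R[x] \leq 2d+1$, every value in this range occurs, and the value is $d+1$ when $R$ is Noetherian (see \cite{Se53}, \cite{Se54}, and \cite{Ja60} for several variables). For an additively idempotent semiring, or $\mb$-algebra, Jo\'o and Mincheva \cite{JM15} showed that the polynomial semiring and the Laurent polynomial semiring both have dimension $d+1$.\par\smallskip

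Later work on this dimension has concentrated on the idempotent case. It treats quotients of tropical polynomial semirings \cite{SN24}, \cite{JM25}, convergent power series \cite{FM22}, and the space of all primes \cite{Ta26}. The formula $d+1$ also has an analogue for algebras over $\mathbb{F}_\infty$ \cite{HJ17}. For general semirings the spectrum of prime congruences is studied in \cite{Qi15}, and the survey \cite{Ro26} asks how far it can be described. We are not aware of an earlier upper bound for $\dim R[x]$ that holds for all semirings, or of a computation of $\dim \mn[x]$.\par\smallskip

Call a prime \emph{idempotent} if $1+1=1$ holds in its quotient. A chain of primes is \emph{mixed} if its largest member is idempotent and its smallest member is not. We write $\mdim R$ for the supremum of the lengths of the mixed chains of $R$, with $\mdim R=-\infty$ if there are none. We say that $R$ is \emph{tame} if each of its quotients by a non-idempotent prime is a Noetherian ring, or is a finitely generated algebra over $\mn$ or over $K_{\geq 0}$ for a subfield $K$ of $\mr$. All $\mb$-algebras, all Noetherian rings and all finitely generated semirings are tame.

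Our main result combines Theorems \ref{thm:bounds} and \ref{thm:exact}. As in \cite{JM15}, $R(\bx)$ denotes the semiring of Laurent polynomials.

\begin{theorem}\label{thm:main}
Let $R$ be a commutative semiring of finite dimension $d$ and let $\bx=(x_1,\dots,x_n)$.
\begin{itemize}
\item[(i)] $d+n \leq \dim R(\bx) \leq \dim R[\bx] \leq (n+1)d+n$.
\item[(ii)] If $R$ is tame, then $\dim R(\bx)=\dim R[\bx]=\max\{d+n,\ \mdim R+2n\}$.
\end{itemize}
\end{theorem}

Neither a $\mb$-algebra nor a ring has a mixed chain. So (ii) contains both the theorem of \cite{JM15}, which we use in the proof, and the classical theorem on Noetherian rings. The second term of the maximum appears in neither of them. It gives
$$\dim \mn[x_1,\dots,x_n]=\dim \mr_{\geq 0}[x_1,\dots,x_n]=2n+1,$$
although $\mn$ and $\mr_{\geq 0}$ have dimension one. Thus the natural numbers attain the upper bound in (i) for every $n$, which among rings requires non-Noetherian examples. The chain responsible for $n=1$ is easy to describe: of a polynomial in $\mn[x]$ one remembers first everything, then the leading term, then the degree, and finally only whether it is zero. Without tameness the formula in (ii) fails for Seidenberg's rings, and even the equality $\dim R(x)=\dim R[x]$ can fail (Example \ref{ex:laurent}).\par\smallskip

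The proof rests on two facts. The first is a structure theorem, Proposition \ref{prop:structure}. It says that a non-idempotent quotient by a prime consists of additively cancellative layers indexed by a totally ordered group, with higher layers absorbing lower ones. This attaches a graded integral domain to each such prime, and (i) follows by counting transcendence degrees. The second is Proposition \ref{prop:strongS}. It says that over a tame semiring a variable cannot become generic again along a chain unless the restricted chain can be refined. Its proof uses a theorem of Einsiedler and Tuncel on ideals without positive polynomials.\par\smallskip

Section \ref{sec:prelim} collects definitions and quoted results, and Section \ref{sec:domains} describes the non-idempotent domains. Parts (i) and (ii) of Theorem \ref{thm:main} are proved in Sections \ref{sec:bounds} and \ref{sec:tame}.

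\section{Preliminaries}\label{sec:prelim}

All semirings are commutative, with $0$ and $1$, and $\mb=\{0,1\}$ is the semifield with $1+1=1$. We write $\diag$ for the trivial congruence and $\Ker\varphi$ for the congruence defined by a morphism $\varphi$. The \emph{kernel} of a congruence or of a morphism is the class of $0$, and a morphism \emph{kills} the elements of its kernel.

\begin{definition}[\cite{JM14}]
A semiring $D$ is a \emph{domain} if $0\neq 1$ and
\begin{equation}\label{eq:prime}
ac+bd=ad+bc \quad\Longrightarrow\quad a=b \ \text{ or }\ c=d .
\end{equation}
A congruence is \emph{prime} if its quotient is a domain. The \emph{dimension} of a semiring is the supremum of the numbers of strict inclusions in chains of primes.
\end{definition}

Subsemirings of domains are domains, so primes restrict to primes. Setting $d=0$ in \eqref{eq:prime} shows that a domain $D$ is multiplicatively cancellative. It therefore embeds in its semifield of fractions $\Frac D$, which is again a domain.

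An additively cancellative semiring $R$ embeds in its ring of differences $R_\mz$. A prime ideal $\fa$ of $R_\mz$ defines the prime $\{(a,b)\mid a-b\in\fa\}$ of $R$. This is an isomorphism of ordered sets from the prime ideals of $R_\mz$ onto the primes of $R$ with additively cancellative quotient.

\begin{definition}
A domain is \emph{idempotent} if $1+1=1$, \emph{signed} if $a+b=0$ for some $a\neq 0$, and \emph{positive} if it is neither. We apply these words, and the words ``additively cancellative'', to a prime when they apply to its quotient.
\end{definition}

The three types are mutually exclusive. A prime containing an idempotent prime is idempotent, and restrictions of idempotent (resp.\ positive) primes are idempotent (resp.\ positive). A positive domain maps onto $\mb$ by sending all non-zero elements to $1$. We need the following results on the idempotent case, where $a\leq b$ means $a+b=b$.

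\begin{theorem}\label{thm:JM}
Let $A$ be a non-zero $\mb$-algebra.
\begin{itemize}
\item[(i)] (\cite{JM14}) $A$ is a domain if and only if it is multiplicatively cancellative and totally ordered.
\item[(ii)] (\cite{JM15}) If $\dim A<\infty$, then $\dim A[x]=\dim A(x)=\dim A+1$.
\end{itemize}
\end{theorem}

The rest of this section is commutative algebra. In a ring graded by a totally ordered abelian group, the homogeneous elements of a prime ideal generate a prime ideal. In particular, the minimal primes of a homogeneous ideal are homogeneous.

Let $K$ be a field and $M$ a free abelian group of finite rank, and write $y^u$, $u\in M$, for the monomials of $K[M]$. A \emph{weight} is a homomorphism $w$ from $M$ to a totally ordered abelian group. We identify two weights if they induce the same preorder on $M$. A weight grades $K[M]$. We denote by $\deg_w f$ the top degree of $f\neq0$, by $\ini_w f$ its top component, and by $\ini_w I$ the ideal generated by the top components of the elements of an ideal $I$. The ring $K[M]$ is a Laurent polynomial ring over $K[\ker w]$, and its $w$-homogeneous ideals are exactly those extended from $K[\ker w]$.

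The next lemma is well known for real weights (see \cite{MS15}).

\begin{lemma}\label{lem:equidim}
If $I\subset K[M]$ is a prime ideal, $w$ is a weight and $J$ is a minimal prime of $\ini_w I$, then $\dim K[M]/J=\dim K[M]/I$.
\end{lemma}
\begin{proof}
We use \cite[Tag 00QK]{St}: if a domain $S$ contains a valuation ring $V$ and is of finite type over it, then the special fibre of $S$ is empty or equidimensional of the same dimension as the generic fibre.

Let $\Gamma=w(M)$, write $T^\gamma$ for the monomials of $K[\Gamma]$, and let $\Omega=\Frac K[\Gamma]$. This is a purely transcendental extension of $K$, so $\Omega[M]/I\Omega[M]$ is a domain of dimension $\dim K[M]/I$. Let $V=\{a/b\in\Omega\mid \deg a\leq \deg b\}$, a valuation ring with residue field $K$. Let $S$ be the image of the map $V[M]\to\Omega[M]/I\Omega[M]$ given by $y^u\mapsto T^{-w(u)}y^u$.

Up to a unit of $V$, an element of the kernel of this map is sent by the substitution to a finite sum $\sum_\gamma T^\gamma h_\gamma$ with $0\neq h_\gamma\in I$ and $\gamma+\deg_w h_\gamma\leq 0$. All such sums occur. The reduction of the element to $K[M]$ is the sum of the $\ini_w h_\gamma$ with $\gamma+\deg_w h_\gamma=0$. Hence the special fibre of $S$ is $K[M]/\ini_w I$, and the claim follows.
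\end{proof}

\begin{lemma}\label{lem:point}
Let $K$ be a subfield of $\mr$ and let $I\subset K[M]$ be an ideal that has no non-zero element with non-negative coefficients. Then there are a weight $w_0\colon M\to\mz$, which is zero or surjective, and a point $\xi\in\operatorname{Hom}(M,\mr_{>0})$ with coordinates algebraic over $K$, such that $\ini_{w_0}I$ vanishes at $\xi$.
\end{lemma}
\begin{proof}
The theorem of \cite{ET01} states that an ideal of $\mr[y_1,\dots,y_l]$ contains a non-zero polynomial with non-negative coefficients if and only if none of its initial ideals, taken with respect to the weights in $\mr^l$, has a zero in $\mr_{>0}^l$. A non-empty polyhedron defined over $K$ has a $K$-point, so $I\mr[M]$ has no non-zero element with non-negative coefficients either. Applying the theorem to $I\mr[M]\cap \mr[y_1,\dots,y_l]$, we get a real weight $w_0$ for which $\ini_{w_0}(I\mr[M])$ has a positive zero.

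The initial ideal is constant on the relatively open cones of a complete rational fan, which comes from the Gr\"obner fan of the homogenization \cite[Sections 2.5 and 2.6]{MS15}. So we may take $w_0$ integral, and then rescale it. By Tarski's transfer principle, $\ini_{w_0}I$ has a positive zero over the real closure of $K$ in $\mr$.
\end{proof}

\section{Domains that are not idempotent}\label{sec:domains}

We first show that additive cancellation in a domain can fail in only one way.

\begin{lemma}\label{lem:absorb}
If $a+e=b+e$ in a domain and $a\neq b$, then $a+e=b+e=e$.
\end{lemma}
\begin{proof}
We have $a(e+a)+be=a(e+b)+be=ae+b(e+a)$. Apply \eqref{eq:prime} with $c=e+a$ and $d=e$.
\end{proof}

\begin{proposition}\label{prop:structure}
Let $D$ be a non-idempotent domain and $F=\Frac D$. There are a totally ordered abelian group $\Gamma(D)$ and a surjective homomorphism $v\colon F^\times\to\Gamma(D)$, extended by $v(0)=-\infty$, with the following properties.
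\begin{itemize}
\item[(i)] For $b\neq 0$ we have $a+b=b$ if and only if $v(a)<v(b)$.
\item[(ii)] If $D$ is signed, then $\Gamma(D)=0$. If $D$ is positive, then $v(a+b)=\max\{v(a),v(b)\}$.
\item[(iii)] Each \emph{layer} $D_\gamma=\{0\}\cup\{a\in D\mid v(a)=\gamma\}$ is a cancellative monoid under addition. In particular, $D$ is additively cancellative if and only if $\Gamma(D)=0$.
\item[(iv)] The direct sum $G(D)$ of the groups of differences of the layers is a $\Gamma(D)$-graded integral domain.
\end{itemize}
\end{proposition}
\begin{proof}
For $a,b\in F^\times$ write $a\prec b$ if $a+b=b$. This relation is transitive and invariant under multiplication, and it is irreflexive because $1+1\neq1$. Suppose that $a\prec c$ and $b\in F^\times$. Then $(a+b)+c=b+c$, so Lemma \ref{lem:absorb} gives $a\prec b$ or $b\prec c$. It follows that being incomparable is an equivalence relation, and that its classes form a totally ordered quotient group of $F^\times$. This defines $v$ and proves (i).

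If $D$ is signed, then $F$ is a field and the relation $\prec$ is empty. Let $D$ be positive and let $a,b\in F^\times$ with $v(a)\leq v(b)$, so that $c=a+b\neq0$. If $c\prec b$, then adding $a$ to $c+b=b$ gives $c+c=c$. If $b\prec c$, then also $a\prec c$, and again $c+c=c$. Both are impossible, which proves (ii).

By (ii) the layers are closed under addition. Suppose that $a+e=b+e$ in $D_\gamma$ with $a\neq b$, say $a\neq0$. Then $a+e=e$ by Lemma \ref{lem:absorb}, contradicting (i). If $\Gamma(D)\neq0$, then $a+b=0+b$ for some $a\neq0$ in $D$. This proves (iii). Finally, \eqref{eq:prime} says that products of non-zero homogeneous elements of $G(D)$ are non-zero. Since $\Gamma(D)$ is totally ordered, (iv) follows.
\end{proof}

We call $v(a)$ the \emph{value} of $a$, and we regard the elements of $D$ as homogeneous elements of $G(D)$. Products, and sums within one layer, are the same in $D$ and in $G(D)$. An inclusion $D\subseteq E$ of non-idempotent domains induces inclusions $\Gamma(D)\subseteq\Gamma(E)$ and $G(D)\subseteq G(E)$. The following is immediate from (i).

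\begin{lemma}\label{lem:persist}
Let $\varphi$ be a morphism of non-idempotent domains and let $v(a)<v(b)$. If $\varphi(b)=0$, then $\varphi(a)=0$. Otherwise $v(\varphi(a))<v(\varphi(b))$. \qed
\end{lemma}

Proposition \ref{prop:structure} has a converse.

\begin{lemma}\label{lem:construct}
Let $G$ be an integral domain graded by a totally ordered abelian group. Let $C\ni1$ be a set of non-zero homogeneous elements that is closed under products and under sums of elements of equal degree. Define the sum of two elements of different degrees to be the one of larger degree. Then $C\cup\{0\}$ is a positive domain in which $v$ is the degree.
\end{lemma}
\begin{proof}
Only \eqref{eq:prime} needs an argument. Let $a\neq b$ and $c\neq d$. We may assume that $\deg a\geq\deg b$ and $\deg c\geq\deg d$, where $\deg 0=-\infty$. If both inequalities are strict, then $ac+bd$ has larger degree than $ad+bc$. If only one is strict, say the first, then these two elements are $ac$ and $ad$, which are distinct. If neither is strict, their difference in $G$ is $(a-b)(c-d)\neq0$.
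\end{proof}

\begin{remark}
The addition in Lemma \ref{lem:construct} is that of the layered extensions of tropical algebra (see for example \cite{AGR22}). Proposition \ref{prop:structure} says that primality forces this structure. It is similar in spirit to the classification of stringent hyperfields by Bowler and Su \cite{BS20}.
\end{remark}

The next two lemmas factor morphisms between domains. The first shows in particular that a semiring has a mixed chain if and only if it has a positive prime.

\begin{lemma}\label{lem:descent}
Let $\psi\colon D\to A$ be a surjection from a non-idempotent domain onto an idempotent domain. There is a surjection $\theta$ from $D$ onto a positive domain such that $v(\theta(a))=v(\theta(b))$ implies $\psi(a)=\psi(b)$.
\end{lemma}
\begin{proof}
Suppose first that there are $a,c\in D$ with $a+c=c$ and $\psi(a)=\psi(c)\neq0$. Then $\Gamma(D)\neq0$, so $D$ is positive, and we take $\theta$ to be the identity. Indeed, if $b,b'\neq0$ have the same value, then $v(ab)<v(cb')$, hence $\psi(ab)\leq\psi(cb')$ and $\psi(b)\leq\psi(b')$. By symmetry $\psi(b)=\psi(b')$.

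Now suppose that there is no such pair. For $\gamma\in A\setminus\{0\}$ let $G_\gamma$ be the Grothendieck group of the additive monoid $\{a\mid\psi(a)\leq\gamma\}$, modulo the classes of the elements with $\psi(a)<\gamma$. Then $G=\bigoplus G_\gamma$ is a ring graded by the totally ordered group $(\Frac A)^\times$. For $\psi(a)\neq0$ let $[a]$ be the class of $a$ in $G_{\psi(a)}$.

If $[a]=0$, then $a+b+c=b'+c$ for some $b,b',c$ with $\psi(b),\psi(b')<\psi(a)$ and $\psi(c)\leq\psi(a)$. Since $a+b\neq b'$, Lemma \ref{lem:absorb} gives $(a+b)+c=c$. Then $\psi(a+b)=\psi(c)\neq0$, contrary to our assumption. So the classes $[a]$ form a multiplicative set that does not contain $0$, and some homogeneous prime ideal $\fa$ avoids it. Apply Lemma \ref{lem:construct} to the image of this set in $G/\fa$. Let $\theta(a)$ be the image of $[a]$ if $\psi(a)\neq 0$, and let $\theta(a)=0$ otherwise. Then $\theta$ is a surjective morphism, and $\theta(a)$ has degree $\psi(a)$ whenever $\psi(a)\neq0$.
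\end{proof}

\begin{lemma}\label{lem:kernels}
Let $\psi\colon D\to D'$ be a surjection of non-idempotent domains.
\begin{itemize}
\item[(i)] If $\Gamma(D)=0$, then $\Ker\psi$ contains an additively cancellative prime that has the same kernel as $\psi$.
\item[(ii)] Suppose that $\Gamma(D)\neq0$ and that $\psi$ has non-trivial kernel. Then there is a convex subgroup $H\subseteq\Gamma(D)$ with the following property. Put $D_H=\bigcup_{\gamma\in H}D_\gamma$. The map $\rho\colon D\to D_H$ that fixes $D_H$ and sends all other elements to $0$ is a morphism with non-trivial kernel, and $\psi=\psi\circ\rho$. If $\Gamma(D')=0$, then $H=0$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), consider in $D_\mz$ the ideal $\{a-b\mid\psi(a)=\psi(b)=0\}$ and the set $\{a-b\mid\psi(a)\neq\psi(b)\}$. They are disjoint, and the set is multiplicative by \eqref{eq:prime}. A prime ideal that contains the ideal and avoids the set defines the required prime.

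For (ii), the differences $v(c)-v(c')$ with $\psi(c),\psi(c')\neq0$ form a group. Let $H$ be its convex hull. By Lemma \ref{lem:persist}, $H=0$ if $\Gamma(D')=0$. If $\psi(a)=0$, then $\psi(ac')=0$, so the same lemma gives $v(a)\leq v(c)-v(c')$ for all such $c,c'$. Thus $v(a)$ is a lower bound of $H$, and a strict one if $H\neq0$.

Hence every value of an element of $D$ lies in $H$ or below $H$, which makes $\rho$ a morphism. The elements whose value lies below $H$ are killed by $\psi$, so $\psi=\psi\circ\rho$. There is a non-zero such element: this follows from $\psi$ having non-trivial kernel if $H\neq0$, and from $\Gamma(D)\neq0$ if $H=0$.
\end{proof}

\section{Bounds on the dimension of polynomial and Laurent polynomial semirings}\label{sec:bounds}

We start with the lower bounds.

\begin{proposition}\label{prop:lower}
Let $R$ be a semiring of finite dimension. Then $\dim R(x)\geq\dim R+1$ and $\mdim R(x)\geq\mdim R+2$.
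\end{proposition}
\begin{proof}
For a prime $\fp$ of $R$, let $\fp^{\mathrm{ev}}$ be the prime of $R(x)$ defined by the map $R(x)\to R/\fp$, $x\mapsto1$. For non-idempotent $\fp$, let $\fp^{\mathrm{gen}}$ be the congruence of $R(x)$ generated by $\fp$ and by the pairs
$$(ax^i+bx^j,\ bx^j)\quad\text{with } (a+b,b)\in\fp,\ i,j\in\mz.$$
Clearly $\fp\subseteq\fq$ implies $\fp^{\mathrm{gen}}\subseteq\fq^{\mathrm{gen}}$, and $\fp^{\mathrm{gen}}\subseteq\fp^{\mathrm{ev}}$.

Put $D=R/\fp$. If $D$ is signed, then $R(x)/\fp^{\mathrm{gen}}=D(x)$ is a subsemiring of the integral domain $G(D)[x^{\pm1}]$. If $D$ is positive, then $\fp^{\mathrm{gen}}$ identifies a Laurent polynomial with the sum of its terms whose coefficients have the largest value. The quotient is the domain that Lemma \ref{lem:construct} gives for $G(D)[x^{\pm1}]$, with $\deg x=0$, and the set of non-zero Laurent polynomials with coefficients in a single layer. In both cases $\fp^{\mathrm{gen}}$ is a non-idempotent prime that restricts to $\fp$ and contains neither $(x,1)$ nor $(1+x,x)$.

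Let $\fp_0\subsetneq\dots\subsetneq\fp_d$ be a chain with $d=\dim R$. If $\fp_0$ is idempotent, then $\dim R(x)\geq\dim (R/\fp_0)(x)=d+1$ by Theorem \ref{thm:JM}. Otherwise $\fp_0^{\mathrm{gen}}\subsetneq\fp_0^{\mathrm{ev}}\subsetneq\dots\subsetneq\fp_d^{\mathrm{ev}}$ has length $d+1$.

Now let $\fp_0\subsetneq\dots\subsetneq\fp_e$ be a mixed chain whose last non-idempotent member is $\fp_j$. By Lemma \ref{lem:descent} there is a positive prime $\fq$ with $\fp_j\subseteq\fq\subseteq\fp_{j+1}$, such that elements with equal values in $D=R/\fq$ are congruent modulo $\fp_{j+1}$. Grade $G(D)[x^{\pm1}]$ by $\Gamma(D)\times\mz$, ordered lexicographically, with $\deg x=(0,1)$. Lemma \ref{lem:construct}, applied to the terms $ax^i$ with $0\neq a\in D$, gives a positive prime $P\supseteq\fq^{\mathrm{gen}}$ of $R(x)$. Composing with $v$ gives a congruence $P'\supseteq P$, which is an idempotent prime by Theorem \ref{thm:JM}(i). If $(f,g)\in P'$, then $f(1)$ and $g(1)$ have the same value in $D$. So $P'\subseteq\fp_{j+1}^{\mathrm{ev}}$. We obtain a mixed chain
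$$\fp_0^{\mathrm{gen}}\subsetneq\dots\subsetneq\fp_j^{\mathrm{gen}}\subsetneq P\subsetneq P'\subsetneq\fp_{j+1}^{\mathrm{ev}}\subsetneq\dots\subsetneq\fp_e^{\mathrm{ev}}$$
of length $e+2$. The three inclusions in the middle are strict because of the pairs $(1+x,x)$, $(1+1,1)$ and $(x,1)$.
\end{proof}

For the upper bound we use invariants modelled on those in Abhyankar's inequality for valued fields. Let $D\subseteq E$ be non-idempotent domains, with $E$ generated over $D$ by $y_1,\dots,y_n$. Put
$$t(E/D)=\trdeg_{G(D)}G(E),\quad r(E/D)=\rank\Gamma(E)/\Gamma(D),\quad s(E/D)=t(E/D)-r(E/D).$$
Every non-zero element of $E$ is a sum of terms $ay^u$, with $a\in D$, that all have the same value. Hence $G(E)$ is generated over $G(D)$ by the $y_i$, and $t(E/D)$ is at most the number of non-zero $y_i$. Elements whose values are linearly independent modulo $\Gamma(D)$ are algebraically independent over $G(D)$, so $s(E/D)\geq0$. All three invariants are additive in towers.

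The following lemma plays the role that \cite{JM15} gives to the fact that a chain of primes with a fixed kernel stabilizes at most once on restriction.

\begin{lemma}\label{lem:compare}
Let $D\subseteq E$ be as above, and let $\varphi\colon E\to E'$ be a surjection onto a domain that is injective on $D$ but not on $E$.
\begin{itemize}
\item[(i)] If $\varphi$ kills no non-zero $y_i$, then $t(E'/D)\leq t(E/D)$ and $s(E'/D)<s(E/D)$.
\item[(ii)] In all cases $s(E'/D)\leq s(E/D)$.
\item[(iii)] If $E$ and $E'$ are additively cancellative, then $s(E'/D)<s(E/D)$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), discard the $y_i$ that are zero. Then every term $m=ay^u$ with $0\neq a\in D$ is non-zero in $E$ and in $E'$. By Lemma \ref{lem:persist}, the rule $v(\varphi(m))\mapsto v(m)$ defines an order-preserving surjective homomorphism $\theta\colon\Gamma(E')\to\Gamma(E)$ that fixes $\Gamma(D)$. Thus $r(E'/D)\geq r(E/D)$. As ordered groups are torsion-free, equality holds only if $\theta$ is an isomorphism.

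Let $I$ and $I'$ be the kernels of the maps from the polynomial ring $G(D)[Y_1,\dots,Y_n]$ onto $G(E)$ and $G(E')$. Grade this ring by $\Gamma(E')$, with $\deg Y_i=v(\varphi(y_i))$, and by $\Gamma(E)$ through $\theta$. We claim that the top $\Gamma(E')$-component of any non-zero $h\in I$ lies in $I'$.

Since $I$ is $\Gamma(E)$-homogeneous and $\theta$ preserves order, we may assume that $h$ is $\Gamma(E)$-homogeneous. Write $h=f-g$, where $f$ and $g$ are sums of terms $aY^u$, with $0\neq a\in D$, whose $\Gamma(E')$-degrees occur in $h$. All these terms evaluate into one layer of $E$. So $f(y)=g(y)$ in $E$, and therefore $f(\varphi(y))=g(\varphi(y))$ in $E'$. If $E'$ is signed, then $\Gamma(E')=0$ and this says that $h\in I'$. If $E'$ is positive, then both sides have the top degree of $h$ as their value, and the terms of lower degree are absorbed. This proves the claim.

By the claim, any set of variables that is algebraically dependent modulo $I$ is also dependent modulo $I'$. So $t(E'/D)\leq t(E/D)$, and consequently $s(E'/D)\leq s(E/D)$. Suppose that equality holds in the latter. Then the two values of $t$ agree and $\theta$ is an isomorphism, so the claim gives $I\subseteq I'$. These prime ideals meet $G(D)$ trivially and their quotients have the same transcendence degree, hence $I=I'$. But then $\varphi$ is the restriction of an isomorphism $G(E)\to G(E')$, contrary to assumption.

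For (ii), let $E_1\subseteq E$ be generated over $D$ by those $y_i$ that are not killed. It maps onto $E'$, so $s(E'/D)\leq s(E_1/D)\leq s(E/D)$ by (i) and additivity. In (iii) we have $s=t$, and $\varphi$ induces a non-injective surjection $G(E)\to G(E')$ of finitely generated domains over $G(D)$. This lowers the transcendence degree.
\end{proof}

For a prime $P$ of $R[\bx]$, let $\nu(P)$ be the number of variables that are not in its kernel. If $P$ is not idempotent, let $s(P)=s(E/D)$, where $E=R[\bx]/P$ and $D=R/(P|_R)$. Then $0\leq s(P)\leq\nu(P)$.

\begin{theorem}\label{thm:bounds}
Let $R$ be a semiring of finite dimension $d$ and let $\bx=(x_1,\dots,x_n)$. Then $d+n\leq\dim R(\bx)\leq\dim R[\bx]\leq(n+1)d+n$.
\end{theorem}
\begin{proof}
A congruence of $R(\bx)$ is determined by its restriction to $R[\bx]$, which gives the middle inequality. The first one will follow from Proposition \ref{prop:lower} by induction on $n$, once the last one is proved.

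Take a finite chain of primes of $R[\bx]$. We have to show that it has at most $(d+1)(n+1)$ members. Divide its non-idempotent members into \emph{blocks} according to their restrictions to $R$, and let $f$ be the number of blocks. By Lemma \ref{lem:compare}, the quantity $s+\nu$ decreases strictly inside a block. So a block that starts at $P$ and ends at $Q$ has at most
$$s(P)+\nu(P)-\nu(Q)+1\leq (n+1)+\nu(P)-\nu(Q)$$
members. As $\nu$ never increases along the chain, the first $i$ blocks together have at most $i(n+1)+n-\nu(Q)$ members, where $Q$ is any member of the chain that contains all of them.

Suppose that the chain has an idempotent member. Let $Q$ be the first one and put $e=\dim R/(Q|_R)$, so that $f+e\leq d$. By Theorem \ref{thm:JM} there are at most $e+\nu(Q)+1$ idempotent members. The total is at most $f(n+1)+e+n+1\leq(d+1)(n+1)$.

Suppose that there is no idempotent member, and let $\fp$ be the restriction of the last block. If $\fp$ is positive, then $R/\fp$ has the proper quotient $\mb$. So $f\leq d$, and the total is at most $f(n+1)+n$. If $\fp$ is signed, then so are all members of the last block. By Lemma \ref{lem:compare}(iii) this block has at most $\nu(Q)+1$ members, where $Q$ is the first of them. The total is then at most $(f-1)(n+1)+n+1=f(n+1)$, and $f\leq d+1$.
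\end{proof}

In contrast with the idempotent case, the middle inequality can be strict.

\begin{example}\label{ex:laurent}
Let $\alpha\in\mr$ be transcendental and $R=\mz[\alpha]\cap\mr_{\geq0}$, so that $R_\mz=\mz[\alpha]$. In $R[x]$ consider $\diag$, the prime that remembers the term of lowest degree (Lemma \ref{lem:construct}), the prime defined by $x\mapsto0$, and its reductions modulo the ideals $(2)$ and $(2,\alpha)$. This chain shows that $\dim R[x]\geq4$. We claim that $\dim R(x)\leq3$.

For non-zero $a,b\in R$ there are $m\in\mn$ and $c\in R$ with $ma=b+c$. It follows that every prime of $R$ with non-trivial kernel is signed, and that the only other primes are $\diag$ and $\Ker(R\to\mb)$. A chain of additively cancellative primes of $R(x)$ has length at most $\dim\mz[\alpha][x^{\pm1}]=3$. Modulo any other prime, one of the relations $1+1=1$, $1+x=1$, $1+x=x$ holds, and none of these can hold in a signed domain in which $x$ is a unit. So in a chain that contains such a prime the largest member is not signed, and every member restricts to $\diag$ or to $\Ker(R\to\mb)$. By Lemma \ref{lem:compare}(i) and Theorem \ref{thm:JM}, each of the two restrictions occurs at most twice.
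\end{example}

\section{Dimension over tame semirings}\label{sec:tame}

In this section $K$ is a subfield of $\mr$ and $k=K_{\geq0}$. If a positive domain $E$ is a $k$-algebra, then $k$ embeds in its layer of value $0$. Indeed, positive integers have value $0$, and for $0\neq c\in k$ there is an integer $m$ with $m=c+c'$ and $mc=1+c''$, where $c',c''\in k$. Thus $v(c)=0$, and we get a ring homomorphism $K\to G(E)$, which is injective. Likewise $\mn$ embeds in every positive domain.

We first describe the positive primes of the Laurent polynomial semiring $k[M]$. This is the counterpart of the description of the primes of $\mb(\bx)$ by monomial preorders in \cite{JM14}. Call a pair $(w,I)$ \emph{admissible} if $w$ is a weight on $M$ and $I$ is a $w$-homogeneous prime ideal of $K[M]$ with $I\cap k[M]=\{0\}$. Apply Lemma \ref{lem:construct} to the images in $K[M]/I$ of the non-zero homogeneous elements of $k[M]$. We get a positive prime $P(w,I)$ of $k[M]$ with trivial kernel, and for $f,g\neq0$
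$$(f,g)\in P(w,I)\iff \deg_wf=\deg_wg\ \text{ and }\ \ini_wf-\ini_wg\in I.$$
Its quotient $E$ has $\Gamma(E)=w(M)$ and $G(E)=K[M]/I$. We say that $w'$ \emph{refines} $w$ if $w(u_1)<w(u_2)$ implies $w'(u_1)<w'(u_2)$.

\begin{lemma}\label{lem:torus}
\begin{itemize}
\item[(i)] Every positive prime of $k[M]$ is $P(w,I)$ for a unique admissible pair.
\item[(ii)] $P(w,I)\subseteq P(w',I')$ if and only if $w'$ refines $w$ and $\ini_{w'}I\subseteq I'$.
\item[(iii)] In that case the two primes are joined by a chain of positive primes of length $\dim K[M]/I-\dim K[M]/I'+\delta$, where $\delta=0$ if $w=w'$ and $\delta=1$ otherwise.
\end{itemize}
\end{lemma}
\begin{proof}
Let $E$ be a positive domain that is a quotient of $k[M]$. The non-zero terms are units, so no non-zero element of $k[M]$ is killed. By Proposition \ref{prop:structure}, the congruence is $P(w,I)$ with $w(u)=v(y^u)$ and $I=\ker(K[M]\to G(E))$. Uniqueness will follow from (ii).

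Suppose that $P(w,I)\subseteq P(w',I')$. Then $w'$ refines $w$ by Lemma \ref{lem:persist}, so $\ini_{w'}=\ini_{w'}\circ\ini_w$. Write a non-zero $w$-homogeneous $h\in I$ as $h^+-h^-$, where $h^\pm\in k[M]$ have disjoint supports. Both are non-zero, and $(h^+,h^-)$ lies in $P(w,I)$, hence in $P(w',I')$. Therefore $\ini_{w'}h=\ini_{w'}h^+-\ini_{w'}h^-\in I'$.

For the converse, let $(f,g)\in P(w,I)$ with $f,g\neq0$, and put $h=\ini_wf-\ini_wg\in I$. If $f$ and $g$ had different $w'$-degrees, then one of $\pm\ini_{w'}h$ would be a non-zero element of $I'\cap k[M]$. So the degrees agree, and $\ini_{w'}f-\ini_{w'}g$ is $0$ or $\ini_{w'}h$. In either case it lies in $I'$.

For (iii), let $J\subseteq I'$ be a minimal prime of $\ini_{w'}I$. It is $w'$-homogeneous, it equals $I$ if $w=w'$, and $\dim K[M]/J=\dim K[M]/I$ by Lemma \ref{lem:equidim}. A saturated chain of prime ideals in $K[\ker w']$ extends to a chain of $w'$-homogeneous primes from $J$ to $I'$ of length $\dim K[M]/I-\dim K[M]/I'$. Each member is contained in $I'$, so it forms an admissible pair with $w'$. If $w\neq w'$, the inclusion $P(w,I)\subsetneq P(w',J)$ is one more step.
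\end{proof}

Let $D$ be a positive domain that is finitely generated over $\Lambda$, where $\Lambda=k$, or $\Lambda=\mn$ and $K=\mq$. We abbreviate $t(D)=t(D/\Lambda)$ and $s(D)=s(D/\Lambda)$. A finite set of non-zero generators defines a morphism $k[M]\to\Frac D$. Its congruence is some $P(w,I)$, and its image is a localization of $D$. By clearing denominators, the positive primes of $D$ with trivial kernel correspond, preserving inclusions, to the positive primes of $k[M]$ that contain $P(w,I)$. Moreover $t(D)=\dim K[M]/I$ and $s(D)=t(D)-\rank w(M)$.

The next proposition says that such a domain has many primes. It is here that finite generation is essential.

\begin{proposition}\label{prop:many}
Let $D$ be a positive domain that is finitely generated over $\Lambda$.
\begin{itemize}
\item[(i)] Let $\psi\colon D\to D'$ be a surjection with trivial kernel onto a positive domain. If $t(D')\leq t(D)-1$ and $s(D')\leq s(D)-2$, then there is a prime strictly between $\diag$ and $\Ker\psi$.
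\item[(ii)] If $D$ is additively cancellative, then it has a chain of positive primes of length $t(D)$ that starts at $\diag$.
\item[(iii)] Let $B$ be a subsemiring with $\Lambda\subseteq B\subseteq D$ and $s(D/B)\geq1$. Then $D$ has a positive prime $\fq\neq\diag$ with trivial kernel such that $\fq|_B$ is trivial.
\end{itemize}
\end{proposition}
\begin{proof}
For (i), let $\Ker\psi$ correspond to $P(w',I')$. If $w=w'$, then $t(D)-t(D')=s(D)-s(D')\geq2$. So in either case the chain of Lemma \ref{lem:torus}(iii) has length at least $2$.

For the other parts, write $M=M_0\oplus M_1$ with $M_0=\ker w$. Put $I_0=I\cap K[M_0]$ and $A=K[M_0]/I_0$. Then $K[M]/I=A[M_1]$, and $\tau=\dim A$ equals $s(D)$. Let $w_0$ and $\xi$ be given by Lemma \ref{lem:point} for $I_0$, and extend them to $M$ by $0$ and by $1$ on $M_1$, respectively. Let $w'=(w,w_0)$, with the lexicographic order. Let $I'$ be the ideal generated by the $w'$-homogeneous elements that vanish at $\xi$.

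Since $\xi$ is a positive point, $(w',I')$ is admissible. Lemma \ref{lem:torus}(ii) gives $P(w,I)\subseteq P(w',I')$. Since $\xi$ is algebraic, $\dim K[M]/I'=\rank w'(M)$. In (ii) we have $w=0$, so this rank is the number $\delta$ of Lemma \ref{lem:torus}(iii). That lemma then gives a chain of length $t(D)$.\par\smallskip

We turn to (iii). Let $L\subseteq\Frac A$ be the field generated over $K$ by the quotients $a/b$, where $a,b\in B\setminus\{0\}$ have equal values. The fraction fields of $G(D)$ and $G(B)$ are purely transcendental over $\Frac A$ and $L$, of degrees $\rank\Gamma(D)$ and $\rank\Gamma(B)$. Hence $\tau-\trdeg_KL=s(D/B)\geq1$. By Lemma \ref{lem:persist}, elements that are congruent modulo a positive prime with trivial kernel have equal values. So if $a,b\in B\setminus\{0\}$ are congruent modulo such a prime, then $a/b\in L$. We have to choose $\fq$ so that this forces $a/b=1$.\par\smallskip

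\emph{Case 1: $L$ is algebraic over $K$.} Let $\fq$ correspond to $P(w',I')$. It is not trivial, because $s(D/\fq)=0<\tau$. Write the minimal polynomial of $a/b$ over $K$ as $\mu=\mu^+-\mu^-$, where $\mu^\pm$ have coefficients in $k$. The equation $\mu^+(a/b)=\mu^-(a/b)$ holds in the layer of value $0$ of $\Frac D$. Its image in $\Frac(D/\fq)$ is $\mu^+(1)=\mu^-(1)$. Since $k$ embeds there, $\mu(1)=0$, and so $a/b=1$.\par\smallskip

\emph{Case 2: $L$ is not algebraic over $K$.} Then $\tau\geq2$. Let $A_0\subseteq A$ be the finitely generated $K$-algebra spanned by the monomials $y^u$, $u\in M_0$, with $w_0(u)\leq0$. Let $\pi$ be a monomial of $K[M_0]$ of $w_0$-degree $-1$, or let $\pi=1$ if $w_0=0$. Then $A=A_0[1/\pi]$. Send $y^u$ to $\xi(u)$ if $w_0(u)=0$, and to $0$ if $w_0(u)<0$. This defines a homomorphism on $A_0$, because $\ini_{w_0}I_0$ vanishes at $\xi$. Its kernel $\fm$ is a maximal ideal. The positivity of $\xi$ gives:
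\begin{equation}\label{eq:unit}
\text{every non-zero $f\in k[M_0]$ has its image in $\pi^{i}(A_0\setminus\fm)$ for some $i\in\mz$.}
\end{equation}

Choose a Noether normalization $K[f_1,\dots,f_\tau]\subseteq A_0$. Replacing each $f_i$ by $\mu_i(f_i)$, where $\mu_i$ is the minimal polynomial of $f_i$ modulo $\fm$, we may assume that all $f_i$ lie in $\fm$. The elements $f_2/f_1^2, f_2/f_1,\dots,f_\tau/f_1$ generate the field $K(f_1,\dots,f_\tau)$. So one of them, say $z=f_i/f_1^j$, is transcendental over $L$. Choose a transcendence basis $z_1,\dots,z_{\tau-1},z$ of $\Frac A$ such that $z_1,\dots,z_{\tau-1}$ include a transcendence basis of $L$. For each of finitely many generators of $A_0$, fix a non-trivial algebraic equation with coefficients in $K[z_1,\dots,z_{\tau-1},z]$.

For $c\in K^\times$ the polynomials $f_i-cf_1^j$ generate distinct prime ideals of $K[f_1,\dots,f_\tau]$. By going-down, each of them lies under a prime ideal $\fn_c\subseteq\fm$ of $A_0$, which has height one. A non-zero element of $\Frac A$ is a unit at all but finitely many height one primes. So we can fix $c$ such that $\pi$, $f_1$, $z_1,\dots,z_{\tau-1}$ and the leading coefficients of the chosen equations are units in $\mathcal{O}=(A_0)_{\fn_c}$.

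The residue of $z$ is $c$. Hence the residue field of $\mathcal{O}$, which has transcendence degree $\tau-1$, is algebraic over the field generated by the residues of $z_1,\dots,z_{\tau-1}$. These residues are therefore algebraically independent, so $K(z_1,\dots,z_{\tau-1})\subseteq\mathcal{O}$. A non-zero element of $\mathcal{O}$ that is algebraic over a subfield of $\mathcal{O}$ is a unit. Thus $L\cap\fn_c\mathcal{O}=0$.

Let $J_0\supsetneq I_0$ be the preimage in $K[M_0]$ of the prime ideal $\fn_cA$, and let $J=J_0K[M]$. By \eqref{eq:unit}, the non-zero elements of $k[M_0]$ are units in $\mathcal{O}$, so $(w,J)$ is admissible. Let $\fq\neq\diag$ correspond to $P(w,J)$. If $a,b\in B\setminus\{0\}$ are congruent modulo $\fq$, then $a/b=f/g$ for some non-zero $f,g\in k[M_0]$ with $f-g\in J_0$. Hence $a/b-1\in L\cap\fn_c\mathcal{O}=0$.
\end{proof}

\begin{corollary}\label{cor:convert}
In a tame semiring $R$, every finite chain of primes that has a positive member has length at most $\mdim R$.
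\end{corollary}
\begin{proof}
If the chain has an idempotent member, it is mixed. If its last member is positive, we can append a prime with quotient $\mb$. Otherwise let $\fp$ be the last positive member, so that all later members are signed.

Suppose that $\Gamma(R/\fp)\neq0$. The map to the next quotient then has non-trivial kernel, by Lemma \ref{lem:persist}. Lemma \ref{lem:kernels}(ii) lets us insert a positive, additively cancellative prime directly after $\fp$. So we may assume that $D=R/\fp$ is additively cancellative.

The part of the chain from $\fp$ on now comes from a chain of prime ideals of $D_\mz$. This is a finitely generated domain over $\mz$ or $K$, so its dimension is at most $t(D)+1$. Replace that part by the chain of Proposition \ref{prop:many}(ii), followed by a prime with quotient $\mb$. The new chain is mixed and is not shorter.
\end{proof}

We come to the second key fact. For rings it says that Noetherian rings are strong S-rings in the sense of Kaplansky \cite{Ka74}. In one variable, $s(P)$ is $0$ or $1$.

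\begin{proposition}\label{prop:strongS}
Let $R$ be tame, and let $P\subseteq Q$ be non-idempotent primes of $R[x]$ with $s(P)=0$ and $s(Q)=1$. Then there is a prime of $R$ strictly between $P|_R$ and $Q|_R$.
\end{proposition}
\begin{proof}
Let $\varphi\colon E\to E'$ be the map $R[x]/P\to R[x]/Q$, and let $\psi\colon D\to D'$ be its restriction to the images of $R$. By Lemma \ref{lem:compare}(ii), $\psi$ is not injective. We need a prime of $D$ strictly between $\diag$ and $\Ker\psi$.

We have $t(E'/D')=1$ and $r(E'/D')=0$. In particular $\varphi(x)\neq0$, and $v(\varphi(bx^m))=v(\varphi(a))$ for some $m\geq1$ and some $a,b\in D$ that are not killed. By Lemma \ref{lem:persist}, $v(bx^m)=v(a)$. Hence $r(E/D)=0$, and therefore $t(E/D)=0$.\par\smallskip

\emph{Case 1: $D$ and $D'$ are additively cancellative.} Then so are $E$ and $E'$, because their value groups are torsion. The ring $G(D)=D_\mz$ is Noetherian, by tameness. Let $\fa\neq0$ be the kernel of $G(D)\to G(D')$. The kernels of the maps from $G(D)[x]$ onto $G(E)$ and $G(E')$ are, respectively, a non-zero prime ideal meeting $G(D)$ trivially and the larger ideal $\fa[x]$. So $\fa[x]$ has height at least $2$. Over a Noetherian ring, $\fa$ and $\fa[x]$ have the same height \cite{Ka74}. Hence there is a prime ideal strictly between $0$ and $\fa$, and it defines the required prime.\par\smallskip

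In the remaining cases $D$ is not a ring, so it is finitely generated over $\Lambda=\mn$ or $\Lambda=k$.\par\smallskip

\emph{Case 2: $\psi$ has non-trivial kernel, $\Gamma(D)=0$ and $\Gamma(D')\neq0$.} The prime of Lemma \ref{lem:kernels}(i) differs from $\diag$ because of its kernel. It differs from $\Ker\psi$ because it is additively cancellative.\par\smallskip

\emph{Case 3: $\psi$ has non-trivial kernel and $\Gamma(D)\neq0$.} Let $\rho\colon D\to D_H$ be as in Lemma \ref{lem:kernels}(ii). If $\psi$ is not injective on $D_H$, we can take $\Ker\rho$. Otherwise $\psi$ identifies $D_H$ with $D'$, and $\Ker\psi=\Ker\rho$. Since $D_H\supseteq\Lambda$, the domain $E$ is finitely generated over $D_H$, and Lemma \ref{lem:compare}(ii) gives
$$1=s(E'/D')\leq s(E/D_H)=s(E/D)+s(D/D_H)=s(D/D_H).$$
Let $\fq$ be the prime of Proposition \ref{prop:many}(iii) for $B=D_H$. Two elements that are congruent modulo $\fq$ have the same value. So either they both lie in $D_H$ and are equal, or they are both killed by $\rho$. Thus $\fq\subseteq\Ker\rho$. The inclusion is strict because $\fq$ has trivial kernel.\par\smallskip

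\emph{Case 4: $\psi$ has trivial kernel, and we are not in Case 1.} If one of $D$, $D'$ were signed, then both would be. So both are positive, and $\varphi$ is injective on $\Lambda$. The domain $E$ is generated over $\Lambda$ by $x$ and finitely many non-zero elements of $D$, none of which is killed by $\varphi$. By Lemma \ref{lem:compare}(i) and additivity,
$$t(D')+1=t(E'/\Lambda)\leq t(E/\Lambda)=t(D),\qquad s(D')+1=s(E'/\Lambda)<s(E/\Lambda)=s(D).$$
Now Proposition \ref{prop:many}(i) applies.
\end{proof}

We can now prove the exact formula.

\begin{theorem}\label{thm:exact}
Let $R$ be a tame semiring of finite dimension and let $\bx=(x_1,\dots,x_n)$. Then
$$\dim R(\bx)=\dim R[\bx]=\max\{\dim R+n,\ \mdim R+2n\}.$$
\end{theorem}
\begin{proof}
By Proposition \ref{prop:lower} and Theorem \ref{thm:bounds}, both dimensions are at least the right hand side, and it remains to bound $\dim R[\bx]$ from above. A non-idempotent domain that is a quotient of $R[x]$ is generated by one element over such a quotient of $R$. So $R[x]$ is tame, and it has finite dimension. By induction on $n$, it suffices to prove that
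\begin{equation}\label{eq:onevar}
\dim R[x]\leq\max\{\dim R+1,\ \mdim R+2\},\qquad \mdim R[x]\leq\mdim R+2 .
\end{equation}

Let $P_0\subsetneq\dots\subsetneq P_m$ be a chain of primes of $R[x]$ and put $\fp_i=P_i|_R$. If $P_0$ is idempotent, then $m\leq\dim R+1$ by Theorem \ref{thm:JM}. Otherwise let $P_j$ be the last non-idempotent member, and consider the $j$ steps $P_i\subsetneq P_{i+1}$ with $i<j$. Let $U$ be the number of steps at which $s$ increases. Then $s$ decreases at no more than $U+1$ steps.

Call a step \emph{vertical} if $\fp_i=\fp_{i+1}$. By Lemma \ref{lem:compare}, at a vertical step either $s$ decreases, or $s$ is unchanged and $x$ enters the kernel. The number $\varepsilon$ of vertical steps of the second kind is $0$ or $1$. So there are at most $U+1+\varepsilon$ vertical steps. On the other hand, Proposition \ref{prop:strongS} lets us insert a prime between $\fp_i$ and $\fp_{i+1}$ at each of the $U$ increasing steps. Therefore $R$ has a chain $\mathcal{C}$ from $\fp_0$ to $\fp_j$, passing through $\fp_1,\dots,\fp_{j-1}$, of length at least $j-1-\varepsilon$.

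Suppose that $j<m$, which means that the given chain is mixed. The primes $P_{j+1},\dots,P_m$ give a chain in $(R/\fp_{j+1})[x]$, and even in $R/\fp_{j+1}$ if $\varepsilon=1$. By Theorem \ref{thm:JM},
$$m-j-1\leq\dim R/\fp_{j+1}+1-\varepsilon.$$
Extend $\mathcal{C}$ by the step $\fp_j\subsetneq\fp_{j+1}$ and by a longest chain starting at $\fp_{j+1}$. The result is a mixed chain of length at least $(j-1-\varepsilon)+1+(m-j-2+\varepsilon)=m-2$. Hence $m\leq\mdim R+2$.

Finally, suppose that $j=m$. If $\varepsilon=0$, then $\mathcal{C}$ shows that $m\leq\dim R+1$. If $\varepsilon=1$, then by Lemma \ref{lem:compare}(iii) some $P_i$ is not additively cancellative. This $P_i$ is positive, and hence so is $\fp_i$. Applying Corollary \ref{cor:convert} to $\mathcal{C}$ gives $m-2\leq\mdim R$. This proves \eqref{eq:onevar}.
\end{proof}

\begin{corollary}
\begin{itemize}
\item[(i)] If $R=\mn$, or $R=K_{\geq0}$ for a subfield $K$ of $\mr$, then $\dim R[\bx]=\dim R(\bx)=2n+1$.
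\item[(ii)] Every non-zero finitely generated algebra over one of these semirings has finite dimension, so Theorem \ref{thm:exact} applies to it.
\item[(iii)] A tame semiring $R$ of finite dimension satisfies $\dim R[x_1,\dots,x_n]=\dim R+n$ for all $n$ if and only if it has no positive prime. If it has one, then each further variable raises the dimension by exactly $2$ once $n\geq\dim R-\mdim R$.
\end{itemize}
\end{corollary}
\begin{proof}
By Proposition \ref{prop:structure}, the domains that are quotients of $\mn$ are $\mn$, $\mb$ and the fields $\mz/p\mz$. Those of $K_{\geq0}$ are $K_{\geq0}$ and $\mb$. In both cases $\dim R=\mdim R=1$, which gives (i). A non-zero semiring has a maximal congruence, whose quotient is a field or $\mb$ \cite{Go99}, so it has a prime. The algebras in (ii) are quotients of the semirings in (i), so their dimension is finite. For (iii), recall from Lemma \ref{lem:descent} that $\mdim R\neq-\infty$ exactly when $R$ has a positive prime.
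\end{proof}

Both terms of the maximum can matter for the same semiring. For $l\geq1$, every prime of $R=\mn\times\mb[y_1,\dots,y_l]$ comes from one of the two factors. So $\dim R=l$ and $\mdim R=1$, and $\dim R[x_1,\dots,x_n]=\max\{l+n,\,2n+1\}$.

\end{document}
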